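\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{AlphTheorem}{Theorem}
\renewcommand{\theAlphTheorem}{\Alph{AlphTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Qut}{Qut}

\title[Quantum symmetry of asymmetric graphs: a short proof]{A short proof that asymmetric graphs can have quantum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of van Dobben de Bruyn, Roberson and Schmidt that infinitely many finite graphs have trivial automorphism group but non-trivial quantum automorphism group.

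Like the original proof, ours starts from a linear system attached to the alternating group. From there it needs only a degree count, the joint eigenspaces of commuting matrices, and the fact that two of any three signs are equal. Our first example has $770$ vertices.

The method also gives a computer-free proof that connected asymmetric graphs can be quantum isomorphic without being isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a graph is a permutation matrix that respects adjacency. If the entries of this matrix are allowed to be projections which need not commute, one arrives at the \emph{quantum automorphism group} of the graph \cite{Wang,Banica}. A basic problem is to understand how much larger than the classical group it can be. The extreme case, raised in \cite[Section 8.1]{Schmidt} and \cite[Problem 3.9]{Weber}, is whether it can be non-trivial when the classical group is trivial. Van Dobben de Bruyn, Roberson and Schmidt showed that it can.

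\begin{AlphTheorem}[Main result of \cite{DRS}]\label{thm:main}
There are infinitely many pairwise non-isomorphic finite graphs whose automorphism group is trivial and whose quantum automorphism group is not.
\end{AlphTheorem}

The proof in \cite{DRS} uses the solution groups of \cite{CLS}, and has three stages. First, building on a theorem of Roberson and Schmidt \cite{RS}, the quantum automorphism group of a certain colored graph is identified with the dual of a solution group. Second, the colors are replaced by gadgets, and a color refinement argument shows that the quantum group is unchanged. Third, the solution group of a linear system attached to the alternating group $A_7$ is shown to be perfect, by a case analysis of edge colorings of the Kneser graph $K(7,2)$, and this is extended to $A_n$. We know of no other proof in the literature. (The undecidability theorem of \cite{DS} also implies Theorem~\ref{thm:main}, but it rests on \cite{DRS}.)

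In this paper we keep the starting point of \cite{DRS}, namely linear relations between double transpositions, and replace each stage by an argument of a few lines.
\begin{itemize}
\item No quantum group has to be identified. It is enough to exhibit one quantum automorphism, and we do so using $n\times n$ permutation matrices (Lemma~\ref{lem:quantum}).
\item No colors or decoloring gadgets are needed. Extra edges, which the quantum automorphism automatically respects, allow the variables to be told apart by their degrees (Lemma~\ref{lem:classical}).
\item The case analysis is replaced by a single identity, valid for all $n\geq 7$ at once (Lemma~\ref{lem:signs}). This identity is the main new ingredient.
\end{itemize}
No result from the literature is used in the proof. In exchange, we do not recover the general realization and decoloring theorems of \cite{DRS}, which are of interest in their own right.

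\subsection*{An additional result}
The next theorem answers \cite[Problem 3.11]{Weber}. Its proof in \cite[Section 7]{DRS} depends on a computer calculation in the double cover of the Mathieu group $M_{12}$. It follows by hand from the same three lemmas.

\begin{AlphTheorem}[\cite{DRS}]\label{thm:pair}
There are two connected asymmetric graphs that are quantum isomorphic but not isomorphic.
\end{AlphTheorem}

\subsection*{Organization of the paper}
Definitions are recalled in \S\ref{sec:prelim}. In \S\ref{sec:graph}, we build a graph from a set of involutions and study its classical and quantum automorphisms. In \S\ref{sec:systems}, we specialize to double transpositions and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:pair} is proved in \S\ref{sec:pair}, which plays no part in the proof of the main result.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, undirected and uncolored, and $\sim$ denotes adjacency. A graph $G$ is \emph{asymmetric} if $\Aut(G)$ is trivial. A \emph{magic unitary} is a matrix of projections in a nonzero unital $C^*$-algebra in which every row and every column sums to $1$.

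\begin{definition}[\cite{Atserias,LMR}]
A \emph{quantum isomorphism} from $G$ to $H$ is a magic unitary $u=(u_{vw})_{v\in V(G),\,w\in V(H)}$ such that
\begin{equation}\label{eq:qiso}
u_{vw}u_{v'w'}\neq 0\quad\Longrightarrow\quad\bigl(\,v\sim v'\iff w\sim w'\,\bigr).
\end{equation}
If $G=H$, we call $u$ a \emph{quantum automorphism} of $G$.
\end{definition}

Condition \eqref{eq:qiso} is the usual entrywise form of the relation $A_Gu=uA_H$ between $u$ and the adjacency matrices.

\begin{definition}[\cite{Banica}]
The \emph{quantum automorphism group} $\Qut(G)$ is the compact matrix quantum group whose algebra $C(\Qut(G))$ is the universal $C^*$-algebra generated by the entries of a quantum automorphism of $G$. It is \emph{trivial} if this algebra is $\C$, and $G$ has \emph{quantum symmetry} if this algebra is non-commutative.
\end{definition}

By universality, if some quantum automorphism of $G$ has two entries that do not commute, then $G$ has quantum symmetry, and in particular $\Qut(G)$ is non-trivial. This is all we need to know about $\Qut(G)$.

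\section{An uncolored graph built from a set of involutions}\label{sec:graph}

By an \emph{involution} we mean a matrix $x\in M_n(\C)$ with $x=x^*$ and $x^2=I$. If three involutions satisfy $xyz=I$, then $xy=z=z^*=yx$, so all three commute.

\begin{definition}
Let $X\subseteq M_n(\C)$ be a finite non-empty set of involutions. A \emph{triple} is a three-element subset $\{x,y,z\}\subseteq X$ with $xyz=I$. We call $X$ \emph{admissible} if each of its elements lies in a triple. A \emph{classical solution} for $X$ is a function $f:X\to\{\pm1\}$ such that
\[ f(x)f(y)f(z)=1\qquad\text{for every triple }\{x,y,z\}. \]
The constant function $1$ is the \emph{trivial} solution.
\end{definition}

These equations form a homogeneous linear system over $\Z_2$, written multiplicatively, as in \cite[Definition 6.1]{DRS}.

\begin{definition}\label{def:graph}
Let $X$ be admissible, and let $r(x)$ be the number of triples containing $x$. Fix an enumeration $x_1,\dots,x_m$ of $X$ with $r(x_1)\leq\dots\leq r(x_m)$. The graph $G(X)$ has
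\begin{itemize}
\item two \emph{variable vertices} $(x,1)$ and $(x,-1)$ for every $x\in X$;
\item four \emph{equation vertices} $(T,\alpha)$ for every triple $T$, one for each $\alpha\in\{\pm1\}^T$ with $\prod_{x\in T}\alpha_x=1$.
\end{itemize}
Its edges are the following:
\begin{itemize}
\item[(E1)] $(T,\alpha)$ is adjacent to $(x,\alpha_x)$ for each $x\in T$;
\item[(E2)] distinct vertices $(x_i,s)$ and $(x_j,t)$ are adjacent when $i+j>m$.
\end{itemize}
\end{definition}

\begin{remark}
Without (E2), this is the graph underlying the colored graph of \cite[Section 3]{DRS}. It goes back to the constructions of Cai, F\"urer and Immerman \cite{CFI} and of Gurevich and Shelah \cite{GS}; see \cite{NS,DK} for its use in turning uniquely solvable systems into asymmetric graphs. Rule (E2), which takes the place of the colors, is the familiar threshold rule for a graph with nearly all degrees distinct. The formula for the magic unitary in Lemma~\ref{lem:quantum} comes from \cite{Atserias,RS}, and also appears in the proof of \cite[Lemma 7.2]{DRS}.
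\end{remark}

\begin{lemma}\label{lem:classical}
If $X$ is admissible and has only the trivial classical solution, then $G(X)$ is asymmetric.
\end{lemma}

\begin{proof}
Equation vertices have degree $3$, whereas
\[
\deg(x_i,s)=
\begin{cases}
2r(x_i)+2i & \text{if } 2i\leq m,\\
2r(x_i)+2i-1 & \text{if } 2i>m.
\end{cases}
\]
This is strictly increasing in $i$, and it is at least $4$ for $i=1$, because $r(x_1)\geq1$ and $m\geq3$. So an automorphism $\varphi$ preserves each pair $\{(x,1),(x,-1)\}$; that is, $\varphi(x,s)=(x,f(x)s)$ for some $f:X\to\{\pm1\}$.

An equation vertex is determined by its three neighbors, so $\varphi(T,\alpha)=(T,\beta)$ with $\beta_x=f(x)\alpha_x$. Since $\alpha$ and $\beta$ both have product $1$, we get $\prod_{x\in T}f(x)=1$. Thus $f$ is a classical solution, so $f=1$ and $\varphi$ is the identity.
\end{proof}

\begin{lemma}\label{lem:quantum}
If $X$ is admissible, then $G(X)$ has a quantum automorphism $u$ with entries in $M_n(\C)$ such that
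\[ u_{(x,s),(x,t)}=\tfrac12(I+st\,x)\qquad\text{for all $x\in X$ and $s,t\in\{\pm1\}$}. \]
In particular, if two elements of $X$ do not commute, then $G(X)$ has quantum symmetry.
\end{lemma}

\begin{proof}
Write every vertex as $(S,\alpha)$ with $\alpha\in\{\pm1\}^S$, where $S$ is a singleton or a triple. For $\delta\in\{\pm1\}^S$, let $p_S(\delta)$ be the orthogonal projection onto
\[ \{\xi\in\C^n : x\xi=\delta_x\xi\text{ for all }x\in S\}. \]
The elements of $S$ are commuting involutions, so $\sum_\delta p_S(\delta)=I$. If $S$ is a triple, then its elements multiply to $I$, so only those $\delta$ with product $1$ contribute to this sum. Put
\[ u_{(S,\alpha),(S,\beta)}:=p_S(\alpha\beta), \]
where $\alpha\beta$ is the pointwise product, and let all other entries be $0$. Along the row or the column of $(S,\alpha)$, every contributing $\delta$ occurs exactly once as $\alpha\beta$. Hence $u$ is a magic unitary, and it has the stated entries.

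Suppose that $u_{vw}u_{v'w'}\neq0$. Then we can write
\[ v=(S,\alpha),\quad w=(S,\beta),\quad v'=(S',\alpha'),\quad w'=(S',\beta'). \]
For every $x\in S\cap S'$ we have $\alpha_x\beta_x=\alpha'_x\beta'_x$, since the two eigenspaces of $x$ are orthogonal. In other words, $\alpha$ and $\alpha'$ agree at exactly the same points of $S\cap S'$ as $\beta$ and $\beta'$ do. By (E1) and (E2), adjacency depends only on $S$, $S'$ and this set of points. So $v\sim v'$ if and only if $w\sim w'$.
\end{proof}

\section{A sequence of linear systems with only the trivial classical solution}\label{sec:systems}

For $n\geq7$, let $D_n$ be the set of double transpositions $(ab)(cd)$ of $\{1,\dots,n\}$, viewed as $n\times n$ permutation matrices. These are involutions. For distinct points $a,b,c,d,i,j$, the sets
\[ \{(ab)(cd),\,(ac)(bd),\,(ad)(bc)\}\quad\text{and}\quad\{(ab)(cd),\,(ab)(ij),\,(cd)(ij)\} \]
are triples, so $D_n$ is admissible. The case $n=7$ of the next lemma is equivalent to \cite[Theorem 6.6]{DRS}.

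\begin{lemma}\label{lem:signs}
For $n\geq7$, the only classical solution for $D_n$ is the trivial one.
\end{lemma}

\begin{proof}
Let $f$ be a classical solution, and write $[ab|cd]:=f((ab)(cd))$. The two kinds of triples give the rules
\begin{align}
[ab|cd]&=[ac|bd]\,[ad|bc],\label{eq:four}\\
[ab|cd]&=[ab|ij]\,[cd|ij].\label{eq:six}
\end{align}
Fix distinct $a,b,c,d$, and give each of the remaining points $i$ the sign
\[ \sigma_i:=[ai|cd]\,[bi|cd]\,[ci|ab]\,[di|ab]. \]
For any two distinct remaining points $i$ and $j$, applying \eqref{eq:four} and then \eqref{eq:six} gives
\begin{align*}
[ab|ij]&=[ai|bj]\,[aj|bi]=[ai|cd]\,[bj|cd]\,[aj|cd]\,[bi|cd],\\
[cd|ij]&=[ci|dj]\,[cj|di]=[ci|ab]\,[dj|ab]\,[cj|ab]\,[di|ab].
\end{align*}
Multiplying these two lines and using \eqref{eq:six} on the left, we obtain
\[ [ab|cd]=\sigma_i\sigma_j. \]
There are at least three remaining points, so we can choose $i\neq j$ with $\sigma_i=\sigma_j$. Hence $[ab|cd]=1$.
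\end{proof}

The three lemmas now give Theorem~\ref{thm:main}, in the following explicit form.

\begin{theorem}
The graphs $G(D_n)$, $n\geq7$, are pairwise non-isomorphic, and each of them is asymmetric and has quantum symmetry.
\end{theorem}

\begin{proof}
Asymmetry follows from Lemmas~\ref{lem:classical} and~\ref{lem:signs}. Quantum symmetry follows from Lemma~\ref{lem:quantum}, since $(12)(34)$ and $(12)(35)$ do not commute. Finally, $G(D_n)$ has exactly $2|D_n|=6\binom n4$ vertices of degree greater than $3$, and this number determines $n$.
\end{proof}

\begin{remark}
The set $D_7$ has $105$ elements and $140$ triples, so $G(D_7)$ has $2\cdot105+4\cdot140=770$ vertices. The graph obtained from the same linear system in \cite{DRS} has more than $30\,000$ vertices, because a path of a different length is added for each of its $245$ colors.
\end{remark}

\section{Two quantum isomorphic asymmetric graphs from signed permutations}\label{sec:pair}

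As in \cite[Section 7]{DRS}, we look for a system that has only the trivial classical solution and contains a central involution. Signed permutation matrices provide one, with $-I$ as the central element.

\begin{lemma}\label{lem:signed}
There is an admissible set $X\subseteq M_8(\C)$ that contains $-I$ and has only the trivial classical solution.
\end{lemma}

\begin{proof}
Let $E$ be the group of $8\times8$ diagonal matrices with diagonal entries $\pm1$, and let $e_a\in E$ have its only $-1$ in position $a$. The products $e_ae_b$ generate the subgroup $E_0$ of matrices of determinant $1$, which contains $-I$. The set
\[ X:=(E_0\setminus\{I\})\ \cup\ \bigcup_{e\in E}eD_8e \]
is a union of admissible sets, so it is admissible.

Let $f$ be a classical solution for $X$. For each $e\in E$, the function $g\mapsto f(ege)$ is a classical solution for $D_8$, so $f=1$ on $eD_8e$ by Lemma~\ref{lem:signs}. For $g=(ab)(cd)$ we have $ge_ag=e_b$, so $\{e_age_a,\,g,\,e_ae_b\}$ is a triple, and hence $f(e_ae_b)=1$. If we set $f(I):=1$, then the triples inside $E_0$ make $f$ a homomorphism on $E_0$. Therefore $f=1$ on $E_0$ as well.
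\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $X$ be as in Lemma~\ref{lem:signed}, and let $G=G(X)$. This graph is asymmetric by Lemma~\ref{lem:classical}. It is connected, because $(x_m,1)$ is adjacent to every other variable vertex. For $s=\pm1$, let $G_s$ be obtained from $G$ by joining a new vertex $\ell$ to the variable vertex $v_s:=(-I,s)$. Both graphs are connected.

Since $\ell$ is the only vertex of degree $1$, an isomorphism $G_s\to G_t$ fixes $\ell$ and restricts to an automorphism of $G$ sending $v_s$ to $v_t$. It must therefore be the identity, and $s=t$. Thus $G_1$ and $G_{-1}$ are asymmetric and not isomorphic.

The quantum automorphism $u$ of Lemma~\ref{lem:quantum} has $u_{v_1v_{-1}}=I$, so all other entries in row $v_1$ and in column $v_{-1}$ vanish. Extend $u$ to a magic unitary by setting $u_{\ell\ell}=I$, with zeros elsewhere in the new row and column. If $u_{vw}\neq0$, then $v=v_1$ if and only if $w=v_{-1}$; that is, $v\sim\ell$ in $G_1$ if and only if $w\sim\ell$ in $G_{-1}$. So \eqref{eq:qiso} also holds for the products involving $u_{\ell\ell}$, and the extended matrix is a quantum isomorphism from $G_1$ to $G_{-1}$.
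\end{proof}

\end{document}
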